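# A telescoping proof of the Kimoto–Wakayama supercongruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Osburn and Swisher proved two congruences modulo $p^3$ for sums of squares of ${}_3F_2$ values, one of which had been conjectured by Kimoto and Wakayama. We deduce both from a single telescoping identity. The proof needs only Pascal's rule, Fermat's little theorem and the formula for $1^2+\dots+n^2$. A few more lines give the generalization conjectured by Z.-W. Sun and proved by Wang and Wang.

## 1. Introduction

For an integer $x\ge 0$, define a polynomial in $a$ by

$$
s_x(a)={}_3F_2\!\left[\begin{matrix}-a,\ a+1,\ -x\\ 1,\ 1\end{matrix};1\right]
=\sum_{k=0}^{x}\binom xk\binom ak\binom{a+k}{k}.
$$

Clearly $s_x(0)=1$ and $s_x(a)=s_x(-1-a)$. Throughout, $p$ is an odd prime, $n=(p-1)/2$, and

$$
S(a)=\sum_{x=0}^{p-1}s_x(a)^2,\qquad T(a)=(2a+1)S(a).
$$

Both polynomials lie in $\mathbb Z_p[a]$.

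**Theorem** (Long–Osburn–Swisher [4]).

(i) *For every prime $p>3$,*

$$
S(n)=\sum_{x=0}^{p-1}{}_3F_2\!\left[\begin{matrix}\frac{1-p}2,\ \frac{1+p}2,\ -x\\ 1,\ 1\end{matrix};1\right]^2\equiv(-1)^{\frac{p-1}2}\pmod{p^3}.
$$

(ii) *For every prime $p\ge3$,*

$$
S(-\tfrac12)=\sum_{x=0}^{p-1}{}_3F_2\!\left[\begin{matrix}\frac12,\ \frac12,\ -x\\ 1,\ 1\end{matrix};1\right]^2\equiv(-1)^{\frac{p-1}2}\pmod{p^3}.
$$

Part (ii) was conjectured by Kimoto and Wakayama [1], whose Apéry-like numbers are $\tilde J_2(x)=s_x(-\frac12)$.

**Previous work.**

- The proof in [4] uses a ${}_3F_2$ transformation, the Pfaff–Saalschütz formula and Morley's congruence. It expands double sums in harmonic numbers and treats three ranges of indices separately.
- Liu [3] sharpened (ii) to $S(-\frac12)\equiv(-1)^n(1-7p^3B_{p-3})\pmod{p^4}$ for $p>3$, where $B_{p-3}$ is a Bernoulli number. This had been conjectured by Z.-W. Sun [7]. The proof uses identities for triple binomial sums.
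- Wang and Wang [8] determined $S(a)$ modulo $p^3$ for all $a\in\mathbb Z_p\setminus\{-\frac12\}$, proving another conjecture from [7]. They use Liu's identities and split a triple sum into as many as nine ranges.
- Z.-H. Sun [6] reproved that result for $a\not\equiv-\frac12\pmod p$ by the Christoffel–Darboux formula. Both parts of the Theorem lie in the excluded residue class.
- Li and Z.-H. Sun [2] found quadratic telescoping identities for weighted sums of $s_x(a)^2$. These include a closed form for $S(\frac12)$.

**What is new.** Our contribution is the proof. We show that $T(a)+T(a-1)$ is exactly a product of two single sums, an identity that we have not found in the literature. Summing it with alternating signs over $a=1,\dots,n$ gives (i). Reducing it modulo $p$ and differentiating three times gives the passage from (i) to (ii).

The proof uses no hypergeometric summation or transformation theorem, evaluates no multiple sum, and quotes no congruence of Morley or Wolstenholme type. No result from the references is needed.

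The plan of comparing $a=-\frac12$ with $a=n$ comes from [4]. Shifting the parameter by one is a familiar device for single sums such as $\sum_k\binom ak\binom{-1-a}k$; see Z.-H. Sun [5].

## 2. The identity

For $k\ge1$ put

$$
b_k=\prod_{j=1}^{k-1}\Bigl(\frac{a^2}{j^2}-1\Bigr),
\qquad\text{so that}\qquad b_1=1,\quad b_k+b_{k+1}=\frac{a^2}{k^2}\,b_k. \tag{1}
$$

We have

$$
\binom ak\binom{a+k}k=\frac{(a-k+1)(a-k+2)\cdots(a+k)}{k!^2}=\Bigl(\frac{a^2}{k^2}+\frac ak\Bigr)b_k .
$$

Hence the even and odd parts of the polynomial $s_x(a)$ are

$$
U_x=1+\sum_{k=1}^{x}\binom xk\frac{a^2}{k^2}\,b_k,\qquad
V_x=\sum_{k=1}^{x}\binom xk\frac ak\,b_k, \tag{2}
$$

and so

$$
s_x(a)=U_x+V_x,\qquad s_x(a-1)=s_x(-a)=U_x-V_x. \tag{3}
$$

Let $x\ge1$. By (1) and Pascal's rule,

$$
U_{x-1}=1+\sum_{k=1}^{x-1}\binom{x-1}k(b_k+b_{k+1})=\sum_{k=1}^{x}\binom xk b_k. \tag{4}
$$

Since $x\bigl(\binom xk-\binom{x-1}k\bigr)=k\binom xk$, formulas (2) and (4) give

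$$
x(U_x-U_{x-1})=aV_x,\qquad x(V_x-V_{x-1})=aU_{x-1}. \tag{5}
$$

These also hold for $x=0$ if we set $U_{-1}=V_{-1}=0$.

**Lemma.** *As polynomials in $a$,*

$$
T(a)+T(a-1)=4p\,U_{p-1}V_p. \tag{6}
$$

*Proof.* By (3) and then (5),

$$
\begin{aligned}
(2a+1)s_x(a)^2+(2a-1)s_x(a-1)^2
&=4\bigl(aU_x^2+U_xV_x+aV_x^2\bigr)\\
&=4U_x\bigl((x+1)V_x+aU_x\bigr)-4\bigl(xU_x-aV_x\bigr)V_x\\
&=4(x+1)U_xV_{x+1}-4xU_{x-1}V_x .
\end{aligned}
$$

Sum over $x=0,\dots,p-1$. ∎

In what follows we use that $b_1,\dots,b_p\in\mathbb Z_p[a]$, and that

$$
\binom pk=\frac pk\binom{p-1}{k-1}\equiv(-1)^{k-1}\frac pk\pmod{p^2}\qquad(0<k<p). \tag{7}
$$

## 3. Proof of (i)

Let $p>3$ and take $a\in\{1,\dots,n\}$. Then $b_p=0$, so (2), (7) and (1) give

$$
V_p\equiv\frac pa\sum_{k=1}^{p-1}(-1)^{k-1}(b_k+b_{k+1})=\frac pa\,(b_1-b_p)=\frac pa\pmod{p^2}.
$$

Also $U_{p-1}\equiv b_p=0\pmod p$ by (4). Thus (3) gives

$$
V_{p-1}\equiv s_{p-1}(a)\equiv-s_{p-1}(a-1)\pmod p .
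$$

Since $s_{p-1}(0)=1$, induction on $a$ shows that $V_{p-1}\equiv(-1)^a\pmod p$. Hence, by (5),

$$
U_{p-1}=\frac pa\,(V_p-V_{p-1})\equiv(-1)^{a-1}\frac pa\pmod{p^2}.
$$

Substituting these values of $U_{p-1}$ and $V_p$ in (6), we obtain

$$
(-1)^aT(a)-(-1)^{a-1}T(a-1)\equiv-\frac{4p^3}{a^2}\pmod{p^4}.
$$

Sum over $a=1,\dots,n$ and divide by $p$. As $T(n)=pS(n)$ and $T(0)=p$, the result is

$$
(-1)^nS(n)\equiv1-4p^2\sum_{a=1}^n\frac1{a^2}\pmod{p^3}.
$$

Inversion permutes the nonzero squares $1^2,\dots,n^2$ modulo $p$. So the last sum is congruent to $1^2+\dots+n^2=n(n+1)p/6\equiv0\pmod p$. This proves (i). ∎

## 4. Proof of (ii)

For $p=3$ the sum is

$$
1+\Bigl(\frac34\Bigr)^2+\Bigl(\frac{41}{64}\Bigr)^2=-1+\frac{27\cdot451}{4096},
$$

as required.

Now let $p>3$, and reduce (6) to an identity in $\mathbb F_p[a]$. By (4) and (2), the polynomials $U_{p-1}$ and $pV_p$ reduce to $b_p$ and $ab_p$. By Fermat's little theorem, $b_p=\prod_{j=1}^{p-1}(1-a/j)(1+a/j)$ reduces to $(1-a^{p-1})^2$. Therefore

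$$
T(a)+T(a-1)=4a\,(1-a^{p-1})^4\qquad\text{in }\mathbb F_p[a].
$$

The third derivative of the right side vanishes at every point of $\mathbb F_p$. Indeed, each nonzero point is a root of multiplicity four, and the coefficient of $a^3$ is zero because $p>3$. So $T'''(a)=-T'''(a-1)$ for all $a\in\mathbb F_p$. Applying this $p$ times gives $T'''(a)=-T'''(a)$. Hence $T'''$ vanishes on $\mathbb F_p$.

Since $S(a)=S(-1-a)$, we may write

$$
S(-\tfrac12+t)=c_0+c_1t^2+c_2t^4+\cdots,\qquad c_i\in\mathbb Z_p .
$$

Then $T(-\frac12+t)=2c_0t+2c_1t^3+\cdots$, so $12c_1=T'''(-\frac12)\equiv0\pmod p$. Thus $p\mid c_1$, and

$$
S(-\tfrac12+t)\equiv S(-\tfrac12)\pmod{p^3}\qquad\text{for all }t\in p\mathbb Z_p. \tag{8}
$$

Taking $t=p/2$ and using (i), we get $S(-\frac12)\equiv S(n)\equiv(-1)^n\pmod{p^3}$. ∎

## 5. A by-product

The proof of the Theorem is complete. The same identity also gives the main result of [8].

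**Corollary** (Wang–Wang [8], conjectured in [7]). *Let $p>3$ and $a\in\mathbb Z_p\setminus\{-\frac12\}$. Write $a=m+\varepsilon$ with $m\in\{0,\dots,p-1\}$ and $\varepsilon\in p\mathbb Z_p$. Then*

$$
S(a)\equiv(-1)^m\,\frac{p+2\varepsilon}{2a+1}\pmod{p^3}.
$$

*Proof.* By (8) and (ii), $S(n+\varepsilon)\equiv(-1)^n\pmod{p^3}$ for every $\varepsilon\in p\mathbb Z_p$. This settles the case $m=n$, where $2a+1=p+2\varepsilon$.

Now fix $\varepsilon$ and let $m$ vary. For $1\le m\le p-1$, the factors $a-m$ and $a+p-m$ of $b_p$ show that $p^2\mid b_p$ at $a=m+\varepsilon$. By (4) and (2), $p$ then divides both $U_{p-1}$ and $V_p$. So (6) gives $T(a)\equiv-T(a-1)\pmod{p^3}$.

Hence $(-1)^mT(m+\varepsilon)$ modulo $p^3$ is the same for all $m\in\{0,\dots,p-1\}$. Its value at $m=n$ is $p+2\varepsilon$. For $m\ne n$, divide by the unit $2a+1$. ∎
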